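\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nl}{\mathcal{N}_\lambda}
\newcommand{\Rob}{-\Delta_\alpha^\Omega}

\title{\textbf{Accretive Robin conditions on the half-space\\ produce no eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a Fourier transform along the boundary and the energy identity, we show that the Robin Laplacian on the half-space has no eigenvalues whenever its bounded complex boundary coefficient has non-negative real part. This gives a short common proof of the three theorems of Cossetti and Krej\v{c}i\v{r}\'ik on the absence of eigenvalues, without their assumptions of smallness, regularity and repulsivity, and in every dimension. The same computation extends their uniform resolvent estimate to all bounded sectorial coefficients.
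\end{abstract}

\section{Introduction}

A Schr\"odinger operator with a complex potential may have eigenvalues both away from the essential spectrum and inside it. Two mechanisms are commonly used to exclude all of them. One is smallness of the potential, exploited through uniform bounds on the free resolvent \cite{Kato66,Frank11}. The other is repulsivity, exploited through multipliers of Morawetz type~\cite{FKV}. They were carried over to potentials supported on a hyperplane by Frank~\cite{Frank17} and by Cossetti and Krej\v{c}i\v{r}\'ik~\cite{CK}, respectively. The purpose of this note is to show that in this geometry the sign of the real part is already enough.

Let $\Omega:=\R^{n-1}\times(0,\infty)$ with $n\geq1$, and write its points as $x=(x',t)$. For $\alpha\in L^\infty(\partial\Omega;\C)$, the Robin Laplacian $\Rob$ is the m-sectorial operator in $L^2(\Omega)$ defined by the form
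\begin{equation*}
  h_\alpha[u,v]:=\int_\Omega\nabla u\cdot\nabla\bar v+\int_{\partial\Omega}\alpha\,u\,\bar v\,,
  \qquad u,v\in H^1(\Omega)\,.
\end{equation*}
Thus $\Rob u=f$ means that $u\in H^1(\Omega)$, $f\in L^2(\Omega)$ and $h_\alpha[u,v]=\langle f,v\rangle$ for all $v\in H^1(\Omega)$. Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$, linear in the first argument, and $\|\cdot\|$ will be the corresponding norm. Our main result concerns the point spectrum~$\sigma_\mathrm{p}$.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $\alpha\in L^\infty(\partial\Omega;\C)$ satisfy
\begin{equation}\label{hp}
  \Re\alpha\geq0\,.
\end{equation}
Then $\sigma_\mathrm{p}(\Rob)=\varnothing$.
\end{theorem}

In \cite[Thms.~1.1--1.3]{CK} (see also the survey \cite[Sec.~11]{CK24}) this conclusion is reached under each of the following sets of hypotheses:
\begin{itemize}
\item[(i)] $n\geq1$, $\alpha\in W^{1,\infty}$ is real, $\alpha\geq0$ and $x\cdot\nabla\alpha\leq0$;
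\item[(ii)] $n\geq3$, $\alpha\in L^\infty$, $\Re\alpha\geq|\Im\alpha|$, and the norms $\|x\alpha\|_{L^\infty}$ and $\|(-\Delta)^{1/4}(x\alpha)\|_{L^{2(n-1)}}$ are small;
\item[(iii)] $n\geq4$, $\alpha\in W^{1,\infty}$, $\Re\alpha\geq|\Im\alpha|$, $x\cdot\nabla\Re\alpha\leq0$, and $x'\Im\alpha$ and its divergence obey a smallness condition.
\end{itemize}
Each set implies~\eqref{hp}, so Theorem~\ref{thm:main} contains all three results, embedded eigenvalues included.

The argument of~\cite{CK} combines five multiplier identities, justified by cut-offs, difference quotients and $H^{3/2}$-regularity, with Hardy inequalities and with a fractional Leibniz rule or interpolation. We only need to solve $y''=\kappa^2y$ on a half-line and to test the eigenvalue equation with the eigenfunction itself. The point is that \emph{every} non-zero $H^1$-solution of $-\Delta u=\lambda u$ in~$\Omega$ is a superposition of modes decaying exponentially in~$t$, and therefore satisfies $\|\nabla u\|^2>\Re\lambda\,\|u\|^2$. Under~\eqref{hp}, an eigenfunction would satisfy the opposite inequality.

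\begin{remark}
The zero in~\eqref{hp} cannot be lowered. If $n=1$ and $\Re\alpha<0$, then $e^{\alpha t}$ is an eigenfunction. If $n\geq2$ and $\varepsilon>0$, let $\alpha=-\varepsilon$ for $|x'|<R$ and $\alpha=0$ elsewhere. The essential spectrum is then $[0,\infty)$. For a non-zero smooth~$\eta$ supported in the unit ball and large~$R$, the form is negative on $\eta(x'/R)e^{-\varepsilon t}$, so there is a negative eigenvalue.
\end{remark}

The ingredients of our proof are known. The reduction of the eigenvalue problem to the boundary was used by Frank and Shterenberg~\cite{FS} for real periodic~$\alpha$ in the half-plane. They proved that for such $\alpha\geq0$ the operator is unitarily equivalent to the Neumann Laplacian; see~\cite{Frank06} for higher dimensions. For complex coefficients, the boundary equation involving the Dirichlet-to-Neumann map $\sqrt{-\Delta_{x'}-\lambda}$ is recorded in a remark of~\cite{Frank17}, where eigenvalues are excluded if $n\geq3$ and $\|\alpha\|_{L^{n-1}}$ is small. The sign of the real part of this map is also a standard tool in scattering by rough surfaces, see Chandler-Wilde and Monk~\cite{CM}. What we add is the observation that this sign settles the problem of~\cite{CK} for all $\lambda\in\C$ at once. We have not found Theorem~\ref{thm:main} in the literature.

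\medskip
The method has a quantitative version. Put $r(x):=|x|$.

\begin{theorem}\label{thm:res}
Let $n\geq3$ and $0\leq\theta<\pi/2$. Assume that $\alpha\in L^\infty(\partial\Omega;\C)$ takes values in the sector $\{\rho e^{i\varphi}:\rho\geq0,\ |\varphi|\leq\theta\}$. Then there is a constant~$c$, depending only on~$n$ and~$\theta$, such that
\begin{equation}\label{res}
  \|r^{-1}u\|\leq c\,\|r(\Rob-\lambda)u\|
\end{equation}
for all $\lambda\in\C$ and $u\in\mathcal{D}(\Rob)$.
\end{theorem}

In other words, $r^{-1}(\Rob-\lambda)^{-1}r^{-1}$ is bounded uniformly in~$\lambda$. This is proved in \cite[Thm.~1.4]{CK} under hypotheses~(ii), which include our sector condition with $\theta=\pi/4$. There it is deduced from a finer gradient bound \cite[Thm.~1.5]{CK}, which we neither use nor reprove. We rely instead on the Kato--Yajima estimate for the free Laplacian~\cite{KY}. That estimate plays no role in Theorem~\ref{thm:main}.

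Section~\ref{sec:pre} contains the one identity behind both theorems, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. The remainder is supplementary. Sections~\ref{sec:aux} and~\ref{sec:res} treat the resolvent, and Appendix~\ref{app} shows that under~\eqref{hp} the spectrum is $[0,\infty)$ and purely continuous.

\section{Preliminaries}\label{sec:pre}

Let $\hat u(\xi,t)$ be the unitary Fourier transform of $u(x',t)$ in~$x'$, and let a prime on a function denote~$\partial_t$. If $n=1$, we regard $\R^{0}$ as the single point $\xi=0$ with unit mass, and $\hat u=u$. For $u\in H^1(\Omega)$, the function $\hat u(\xi,\cdot)$ belongs to $H^1(0,\infty)$ for almost every~$\xi$, and $\hat u(\cdot,0)$ is the Fourier transform of the trace of~$u$.

Given $\lambda\in\C$, we use the principal square root to define
\begin{equation*}
  \kappa(\xi):=\sqrt{|\xi|^2-\lambda}\,,\qquad\text{so that}\quad\Re\kappa\geq0\,.
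\end{equation*}
By Plancherel's theorem, for $u,v\in H^1(\Omega)$,
\begin{equation}\label{q}
  q_\lambda[u,v]:=\int_\Omega\big(\nabla u\cdot\nabla\bar v-\lambda u\bar v\big)
  =\int_{\R^{n-1}}\int_0^\infty\big(\hat u'\,\overline{\hat v'}+\kappa^2\,\hat u\,\overline{\hat v}\big)\,dt\,d\xi\,,
\end{equation}
and the double integral converges absolutely. The $H^1$-solutions of $-\Delta u=\lambda u$, with no boundary condition imposed, form the space
\begin{equation*}
  \Nl:=\big\{u\in H^1(\Omega):\ q_\lambda[u,v]=0\ \text{ for all }v\in H_0^1(\Omega)\big\}\,.
\end{equation*}

\begin{lemma}\label{lem:key}
Let $n\geq1$, $\lambda\in\C$ and $u\in\Nl$. Then, for almost every~$\xi$,
\begin{equation}\label{modes}
  \hat u(\xi,t)=\hat u(\xi,0)\,e^{-\kappa(\xi)t}\,,
  \qquad\text{and}\qquad
  \hat u(\xi,0)=0\quad\text{if}\quad\Re\kappa(\xi)=0\,.
\end{equation}
Moreover, for every $v\in H^1(\Omega)$,
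\begin{equation}\label{key}
  q_\lambda[u,v]=\int_{\R^{n-1}}\kappa(\xi)\,\hat u(\xi,0)\,\overline{\hat v(\xi,0)}\,d\xi\,,
\end{equation}
where the integral converges absolutely.
\end{lemma}

\begin{proof}
In~\eqref{q} take $\hat v(\xi,t)=\eta(\xi)\chi(t)$, where $\eta\in C_0^\infty(\R^{n-1})$ is arbitrary and $\chi$ runs through a countable dense subset of $H_0^1(0,\infty)$. It follows that, for almost every~$\xi$, the function $y=\hat u(\xi,\cdot)\in H^1(0,\infty)$ is a weak, hence classical, solution of $y''=\kappa^2y$. If $\Re\kappa>0$, the square-integrable solutions are the multiples of $e^{-\kappa t}$. If $\Re\kappa=0$, every solution is periodic or affine, so only $y=0$ is square-integrable. This proves~\eqref{modes}.

In particular $\hat u'=-\kappa\hat u$, whence
\begin{equation*}
  \hat u'\,\overline{\hat v'}+\kappa^2\,\hat u\,\overline{\hat v}
  =-\kappa\,\big(\hat u\,\overline{\hat v}\big)'\,.
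\end{equation*}
Inserting this into~\eqref{q} and integrating in~$t$ gives~\eqref{key}. The absolute convergence follows from Fubini's theorem.
\end{proof}

\section{Proofs}

\subsection{Absence of eigenvalues: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\Rob u=\lambda u$ with $\lambda\in\C$, that is,
\begin{equation*}
  q_\lambda[u,v]+\int_{\partial\Omega}\alpha\,u\,\bar v=0
  \qquad\text{for all }v\in H^1(\Omega)\,.
\end{equation*}
Taking $v\in H_0^1(\Omega)$ shows that $u\in\Nl$. Taking $v=u$, using~\eqref{key} and passing to real parts, we obtain
\begin{equation*}
  \int_{\R^{n-1}}\Re\kappa(\xi)\,|\hat u(\xi,0)|^2\,d\xi
  +\int_{\partial\Omega}\Re\alpha\,|u|^2=0\,.
\end{equation*}
Both integrands are non-negative. Hence $\hat u(\xi,0)=0$ for almost every~$\xi$ with $\Re\kappa(\xi)>0$, and~\eqref{modes} yields $u=0$.
\qed

\subsection{Resolvent estimate: Auxiliary results}\label{sec:aux}

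In this subsection the hypotheses of Theorem~\ref{thm:res} are in force and $\lambda\in\C\setminus[0,\infty)$. For $v\in H^1(\Omega)$ we set
\begin{equation*}
  \|v\|_*^2:=\int_{\R^{n-1}}|\kappa(\xi)|\,|\hat v(\xi,0)|^2\,d\xi\,.
\end{equation*}
This quantity depends only on the trace of~$v$, and it is finite because the trace lies in $H^{1/2}$. It does not change when $\lambda$ is replaced by~$\bar\lambda$.

Since $\Re\kappa>0$ and $\Im(\kappa^2)=-\Im\lambda$, all values of~$\kappa$ lie in one closed quadrant of the right half-plane. Together with the values of~$\alpha$, they lie in a sector of opening $\pi/2+\theta<\pi$. Projecting onto the bisectors of these two sectors, we deduce from~\eqref{key} that
\begin{equation}\label{lower}
  \big|q_\lambda[z,z]\big|\geq\frac{\|z\|_*^2}{\sqrt2}\,,
  \qquad
  \Big|q_\lambda[z,z]+\int_{\partial\Omega}\alpha|z|^2\Big|\geq\gamma\,\|z\|_*^2
  \qquad\text{for }z\in\Nl\,,
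\end{equation}
where $\gamma:=\cos(\pi/4+\theta/2)>0$. By~\eqref{key} and the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{upper}
  \big|q_\lambda[z,v]\big|\leq\|z\|_*\,\|v\|_*
  \qquad\text{for }z\in\Nl\,,\ v\in H^1(\Omega)\,.
\end{equation}

Kato and Yajima~\cite{KY} proved that for $n\geq3$ there is a constant $K=K(n)$ with
\begin{equation*}
  \|r^{-1}(-\Delta-\lambda)^{-1}f\|_{L^2(\R^n)}\leq K\,\|rf\|_{L^2(\R^n)}
\end{equation*}
for all $\lambda\in\C\setminus[0,\infty)$ and $f\in L^2(\R^n)$. Let $R_N(\lambda)$ and $R_D(\lambda)$ be the resolvents of the Neumann and Dirichlet Laplacians in~$\Omega$. Even and odd reflection give
\begin{equation}\label{KY}
  \|r^{-1}R_N(\lambda)f\|\leq K\|rf\|\,,
  \qquad
  \|r^{-1}R_D(\lambda)f\|\leq K\|rf\|\,.
\end{equation}

\begin{lemma}\label{lem:trace}
If $f,rf\in L^2(\Omega)$, then $\|R_N(\lambda)f\|_*\leq3\sqrt K\,\|rf\|$.
\end{lemma}

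\begin{proof}
Put $v:=R_N(\lambda)f$, $w:=R_D(\lambda)f$ and $M:=K\|rf\|^2$. Taking imaginary parts in $q_\lambda[v,v]=\langle f,v\rangle$ and $q_\lambda[w,w]=\langle f,w\rangle$, and using~\eqref{KY}, we get
\begin{equation*}
  |\Im\lambda|\,\|v\|^2\leq|\langle f,v\rangle|\leq M\,,
  \qquad
  |\Im\lambda|\,\|w\|^2\leq|\langle f,w\rangle|\leq M\,.
\end{equation*}
The difference $y:=v-w$ belongs to~$\Nl$ and has the same trace as~$v$. Since $q_\lambda[y,w]=0$,
\begin{equation*}
  q_\lambda[y,y]=q_\lambda[y,v]
  =\overline{q_\lambda[v,y]}+(\bar\lambda-\lambda)\langle y,v\rangle
  =\langle y,f\rangle-2i\,\Im\lambda\,\langle y,v\rangle\,.
\end{equation*}
The last two terms are bounded in modulus by $2M$ and $4M$. By~\eqref{lower}, $\|v\|_*^2=\|y\|_*^2\leq6\sqrt2\,M\leq9M$.
\end{proof}

\subsection{Resolvent estimate: Proof of Theorem~\ref{thm:res}}\label{sec:res}

Let $f:=(\Rob-\lambda)u$. We may assume that $rf\in L^2(\Omega)$.

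\subsubsection*{$\bullet$ Case $\lambda\notin[0,\infty)$.}
Let $v,w,y$ be as in the proof of Lemma~\ref{lem:trace}. The function $z:=u-w$ belongs to~$\Nl$ and has the same trace as~$u$. Testing the equations for~$u$ and~$v$ with~$z$ gives
\begin{equation*}
  q_\lambda[u,z]+\int_{\partial\Omega}\alpha|z|^2=\langle f,z\rangle=q_\lambda[v,z]\,.
\end{equation*}
After subtracting $q_\lambda[w,z]$, this reads $q_\lambda[z,z]+\int_{\partial\Omega}\alpha|z|^2=q_\lambda[y,z]$. Hence $\gamma\|z\|_*\leq\|y\|_*=\|v\|_*$ by~\eqref{lower} and~\eqref{upper}.

For $g\in C_0^\infty(\Omega)$ we have $\langle z,g\rangle=q_\lambda[z,R_N(\bar\lambda)g]$. Applying~\eqref{upper}, and Lemma~\ref{lem:trace} at both~$\lambda$ and~$\bar\lambda$, we find
\begin{equation*}
  |\langle z,g\rangle|
  \leq\gamma^{-1}\|R_N(\lambda)f\|_*\,\|R_N(\bar\lambda)g\|_*
  \leq9K\gamma^{-1}\|rf\|\,\|rg\|\,.
\end{equation*}
By duality, $\|r^{-1}z\|\leq9K\gamma^{-1}\|rf\|$. Adding the bound~\eqref{KY} for~$w$, we obtain~\eqref{res} with $c=K(1+9/\gamma)$.

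\subsubsection*{$\bullet$ Case $\lambda\in[0,\infty)$.}
Fix a radial $\chi\in C_0^\infty(\R^n;[0,1])$ equal to one on the unit ball, and put $\chi_R(x):=\chi(x/R)$ for $R\geq1$. Since $\partial_t\chi_R=0$ on~$\partial\Omega$, an integration by parts shows that $\chi_Ru\in\mathcal{D}(\Rob)$ and
\begin{equation*}
  (\Rob-\lambda)(\chi_Ru)=\chi_Rf-2\nabla\chi_R\cdot\nabla u-u\,\Delta\chi_R\,.
\end{equation*}
We apply the previous case to $\chi_Ru$ and $\lambda+i\varepsilon$. As $r\chi_Ru\in L^2(\Omega)$, we may let $\varepsilon\to0$. The functions $r\nabla\chi_R$ and $r\Delta\chi_R$ are bounded uniformly in~$R$ and vanish for $r<R$. Therefore
\begin{equation*}
  \|r^{-1}\chi_Ru\|\leq c\,\|rf\|+C\,\|u\|_{H^1(\Omega\cap\{r>R\})}
\end{equation*}
with $C$ independent of~$R$. Letting $R\to\infty$ and using Fatou's lemma gives~\eqref{res}.
\qed

\appendix

\section{The spectrum of the Robin Laplacian}\label{app}

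The spectral stability noted in~\cite{CK} also holds under~\eqref{hp} alone.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, the spectrum of $\Rob$ equals $[0,\infty)$ and is purely continuous.
\end{proposition}

\begin{proof}
Let $\lambda\notin[0,\infty)$ and $a[u,v]:=h_\alpha[u,v]-\lambda\langle u,v\rangle$. The function $\Re\kappa$ is continuous and positive, and $\kappa(\xi)/|\xi|\to1$ as $|\xi|\to\infty$. Hence Lemma~\ref{lem:key} gives, for $z\in\Nl$,
\begin{equation*}
  \|z\|_{H^1(\Omega)}^2
  =\int_{\R^{n-1}}\frac{1+|\xi|^2+|\kappa|^2}{2\Re\kappa}\,|\hat z(\xi,0)|^2\,d\xi
  \leq C_\lambda\Re q_\lambda[z,z]
  \leq C_\lambda\Re a[z,z]\,.
\end{equation*}
Given $f\in L^2(\Omega)$, put $w:=R_D(\lambda)f$. The Lax--Milgram lemma on the closed subspace~$\Nl$ provides $z\in\Nl$ with $a[w+z,v]=\langle f,v\rangle$ for all $v\in\Nl$. The same equality holds for $v\in H_0^1(\Omega)$, by the definitions of~$w$ and~$\Nl$. Moreover, $H^1(\Omega)=H_0^1(\Omega)+\Nl$, because $-\Delta-\lambda$ maps $H_0^1(\Omega)$ onto $H^{-1}(\Omega)$. Thus $\Rob-\lambda$ is surjective. It is injective by Theorem~\ref{thm:main}, so $\lambda$ lies in the resolvent set.

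Every $\lambda\geq0$ belongs to the spectrum, since plane waves cut off to large balls inside~$\Omega$ form a Weyl sequence. Finally, Theorem~\ref{thm:main} also applies to the adjoint $-\Delta_{\bar\alpha}^\Omega$, so the residual spectrum is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM}
S.~N. Chandler-Wilde and P.~Monk,
\emph{Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces},
SIAM J. Math. Anal. \textbf{37} (2005), 598--618.

\bibitem{CK}
L.~Cossetti and D.~Krej\v{c}i\v{r}\'ik,
\emph{Absence of eigenvalues of non-self-adjoint Robin Laplacians on the half-space},
Proc. London Math. Soc. \textbf{121} (2020), 584--616; arXiv:1812.05348.

\bibitem{CK24}
L.~Cossetti and D.~Krej\v{c}i\v{r}\'ik,
\emph{The virial theorem and the method of multipliers in spectral theory},
arXiv:2407.12379 (2024).

\bibitem{FKV}
L.~Fanelli, D.~Krej\v{c}i\v{r}\'ik and L.~Vega,
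\emph{Spectral stability of Schr\"odinger operators with subordinated complex potentials},
J. Spectr. Theory \textbf{8} (2018), 575--604.

\bibitem{Frank06}
R.~L. Frank,
\emph{On the Laplacian in the halfspace with a periodic boundary condition},
Ark. Mat. \textbf{44} (2006), 277--298.

\bibitem{Frank11}
R.~L. Frank,
\emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials},
Bull. Lond. Math. Soc. \textbf{43} (2011), 745--750.

\bibitem{Frank17}
R.~L. Frank,
\emph{Eigenvalues of Schr\"odinger operators with complex surface potentials},
in: Functional Analysis and Operator Theory for Quantum Physics, Eur. Math. Soc., Z\"urich, 2017; arXiv:1512.09067.

\bibitem{FS}
R.~L. Frank and R.~G. Shterenberg,
\emph{On the scattering theory of the Laplacian with a periodic boundary condition. II. Additional channels of scattering},
Doc. Math. \textbf{9} (2004), 57--77.

\bibitem{Kato66}
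T.~Kato,
\emph{Wave operators and similarity for some non-selfadjoint operators},
Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KY}
T.~Kato and K.~Yajima,
\emph{Some examples of smooth operators and the associated smoothing effect},
Rev. Math. Phys. \textbf{1} (1989), 481--496.

\end{thebibliography}

\end{document}
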